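\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
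\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\bg}{\underline{\mathfrak g}}
\newcommand{\bp}{\underline{\mathfrak p}}
\newcommand{\bn}{\underline{\mathfrak n}}
\newcommand{\bl}{\underline{\mathfrak l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Bundles with irreducible connections]
{The bundles on a curve which come from irreducible representations of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

We determine which bundles on a curve of higher genus carry an irreducible connection, with or without logarithmic poles. Throughout, $X$ is a smooth connected projective curve over $\C$ of genus $g\geq 2$, and $K=\Omega^1_X$. If irreducibility is not required, the answer is classical.

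\begin{thm}[Weil \cite{We}, see also \cite{At}] \label{thm:weil}
A vector bundle on $X$ carries a holomorphic connection, that is, it comes from a representation of $\pi_1(X)$, if and only if all its direct summands have degree $0$.
\end{thm}

We call such bundles {\it flat}. By Narasimhan and Seshadri \cite{NS}, the irreducible unitary representations give exactly the stable ones. Arbitrary irreducible representations give many more flat bundles, but not all. In rank two and genus two, Heu and Loray \cite{HL} describe flat bundles all of whose connections are reducible, and they note that in rank two this does not occur in higher genus. We show that in any rank there is only one obstruction. Call an extension
$$
0\longrightarrow E'\longrightarrow E\longrightarrow E''\longrightarrow 0
$$
with class $e$ {\it generic} if
$$
\Ext^1(E'',E')=\End(E')\circ e+e\circ \End(E''),
$$
in other words if the orbit of $e$ under $\Aut(E')\times\Aut(E'')$ is open.

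\begin{thm} \label{thm:hol}
For a vector bundle $E$ of rank $N$ on $X$ the following are equivalent.
\begin{enumerate}
\item[1)] $E$ comes from an irreducible representation of $\pi_1(X)$.
\item[2)] $E$ comes from a representation with Zariski dense image in $GL(N,\C)$.
\item[3)] $E$ is flat, and it is not a generic extension of two non-zero flat bundles.
\end{enumerate}
\end{thm}

Now let $\Sigma\neq 0$ be a reduced divisor. Extending the theorem of Bolibruch \cite{Bo} and Kostov \cite{Ko}, Esnault and Viehweg \cite{EV} realized every irreducible representation of $\pi_1(X-\Sigma)$ by a logarithmic connection on a semistable bundle of degree $0$. For reducible representations this can fail \cite{EH}. In the other direction, it is shown in \cite{EV} that every semistable bundle of degree $0$ carries an irreducible logarithmic connection with at most three poles. The exact statement, for all bundles, is the following.

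\begin{thm} \label{thm:log}
Let $\Sigma\neq 0$ be a reduced divisor. For a vector bundle $E$ of rank $N$ on $X$ the following are equivalent.
\begin{enumerate}
\item[1)] $E$ carries an irreducible connection $\nabla:E\to E\otimes K(\Sigma)$.
\item[2)] $E$ carries such a connection with Zariski dense monodromy in $GL(N,\C)$.
\item[3)] There is no decomposition $E=E'\oplus E''$ into non-zero bundles with $\Hom(E',E''\otimes K(\Sigma))=0$.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:num} \
\begin{enumerate}
\item[1)] All flat bundles of rank $N$ come from irreducible representations of $\pi_1(X)$ if and only if $N<g$.
\item[2)] On a bundle which is semistable or indecomposable, a single pole, at any given point, suffices for an irreducible logarithmic connection.
\end{enumerate}
\end{cor}

Both theorems follow from a computation of the monodromy group of a general connection on a fixed principal bundle. ``Almost all'' will always mean outside a set of Lebesgue measure zero.

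\begin{thm} \label{thm:main}
Let $G$ be a connected reductive group, $\sE$ a principal $G$-bundle on $X$, and $\Sigma$ a reduced divisor, possibly zero. Assume that the affine space $\sA$ of connections on $\sE$ with at most logarithmic poles along $\Sigma$ is not empty. Among the reductions of $\sE$ to parabolic subgroups which are preserved by all $\nabla\in\sA$ there is a smallest one. For almost all $\nabla\in\sA$ the monodromy group is Zariski dense in the corresponding parabolic subgroup.
\end{thm}

Here $G$ itself counts as a parabolic subgroup. The reductions in question are described in proposition \ref{prop:pres}. The same method decides which bundles are direct images of rank one torsion free sheaves on integral spectral curves in $T^*X$ (see \cite{BNR}). In rank two this goes back to Hitchin \cite[\S 3]{Hi}, with a recent refinement by Nollau \cite{No}. For this statement our argument does not cover genus two.

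\begin{thm} \label{thm:higgs}
Let $g\geq 3$. A vector bundle $E$ has a Higgs field $E\to E\otimes K$ with integral spectral curve if and only if it is not a generic extension of two non-zero bundles.
\end{thm}

The difficulty is that the global sections of $\sE nd(E)\otimes K$ need not generate this bundle at any point, even for $E$ semistable (compare Landesman and Litt \cite{LL}). We use instead that their values at a general point form a {\it coisotropic} subspace. Such subspaces are studied in section \ref{sec:coi}, and the results are applied to Higgs fields in section \ref{sec:higgs}. In section \ref{sec:mon}, the well-known Lagrangian property of the connections on a fixed bundle shows that the general monodromy group is dense in some parabolic subgroup. It remains to see that this subgroup does not move with the connection. In section \ref{sec:proof} we let the connection tend to infinity. A certain residue then has to be an integer, as in the quantization condition of the WKB method, and this is impossible if the subgroup moves.

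\section{Coisotropic subspaces} \label{sec:coi}

Let $\fg$ be the Lie algebra of $G$, and let $\la\ ,\ \ra$ be the trace form of a faithful representation of $G$. It is non-degenerate on the Lie algebra of every reductive subgroup. If $\ft$ is a Cartan subalgebra, the form is positive definite on the rational span $\ft_\Q$ of the cocharacters, and we use it to identify $\ft_\Q$ with the space of rational weights. If $\fp$ is parabolic, then $\fp^\perp$ is the Lie algebra $\fn$ of the unipotent radical. A linear subspace $W\subset \fg$ is {\it coisotropic} if $W^\perp\subset W$.

For a regular semisimple $\xi\in\fg$ let $\ft(\xi)$ be its centralizer. Roots, and elements $h$ of $\ft(\xi)_\Q$, can be continued along paths of regular semisimple elements. We write $h(\xi)$ for such a local continuation. Conjugating $\xi$ and $h$ simultaneously, one finds that the derivative $\theta:\fg\to\fg$ of $\xi\mapsto h(\xi)$ is given by
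\begin{equation} \label{theta}
\theta=0 \mbox{ \ on \ } \ft(\xi), \qquad
\theta=\frac{\alpha(h)}{\alpha(\xi)} \mbox{ \ on the root space \ } \fg_\alpha .
\end{equation}
In particular the function $\la h(\xi),\xi\ra$ has the derivative $\la h(\xi),\cdot\,\ra$.

The degeneration in the next proof is of the kind used in \cite{DKK} for spaces of nilpotent elements.

\begin{lem} \label{lem:coi}
Let $W\subset\fg$ be coisotropic.
\begin{enumerate}
\item[1)] Almost all $\xi\in W$ are regular semisimple and such that no non-zero rational weight of $\ft(\xi)$ vanishes on $\xi$.
\item[2)] There is a smallest parabolic subalgebra $\fp$ containing $W$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Choose a maximal torus with Lie algebra $\ft$, and a cocharacter $\lambda$ on which the roots take distinct non-zero values. The limit $W_0$ of $\Ad(\lambda(t))W$ in the Grassmannian is coisotropic and $\lambda$-stable. So it is the sum of $W_0\cap\ft$ and some root spaces. If a root vanished on $W_0\cap \ft$, the corresponding element of $\ft_\Q$ would lie in $W_0^\perp$. It would then be isotropic, which is impossible. Hence $W_0$ contains a regular semisimple element. This is an open and $G$-invariant condition, so $W$ contains one too.

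If a function $\la h(\xi),\xi\ra$ vanishes on an open subset of $W$, then $h\in W^\perp$, so $\la h,h\ra=0$ and $h=0$. Locally there are countably many such functions, and 1) follows.

2) Fix a regular semisimple $\xi\in W$. Every parabolic subalgebra containing $W$ contains $\ft(\xi)$. Their intersection is therefore given by a closed set of roots. Being coisotropic, it contains $\fg_\alpha$ or $\fg_{-\alpha}$ for each root $\alpha$. So it is parabolic \cite[VI, 1.7]{Bou}.
\end{proof}

\begin{prop} \label{prop:central}
Let $W$ and $\fp$ be as in lemma \ref{lem:coi}, and let $h(\xi)\in\ft(\xi)_\Q$ be a continuation defined on a connected open set of regular semisimple elements of $W$. Assume that all differences $h(\xi)-h(\xi')$ lie in one isotropic subspace of $W$. Then $h(\xi)$ is central in the Levi subalgebra of $\fp$ which contains $\ft(\xi)$.

The assumption holds if $\la h(\xi),\xi\ra$ is the restriction of a linear form on $W$.
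\end{prop}

\begin{proof}
In the linear case the differences lie in $W^\perp$, which gives the last assertion.

For regular semisimple $\xi\in W$ let $\Psi(\xi)$ be the set of roots $\alpha$ with $\fg_\alpha\subset W^\perp$. On the finite \'etale covering over which the roots are single valued, $\alpha\in\Psi(\xi)$ is a Zariski closed condition. So for almost all $\xi$ the roots in $\Psi(\xi)$ stay in $\Psi$ along every path of regular semisimple elements of $W$. It is enough to prove the conclusion at one point. We take $\xi$ with the property just stated and with that of \ref{lem:coi}, 1), and write $\Psi=\Psi(\xi)$, $h=h(\xi)$.

We claim first that
\begin{equation} \label{half}
\alpha\in\Psi \mbox{ \ or \ } -\alpha\in\Psi \mbox{ \ \ whenever \ } \alpha(h)\neq 0 .
\end{equation}
If $\alpha(h)\neq0$ and $\beta\neq\pm\alpha$, the rational weight $\alpha(h)\beta-\beta(h)\alpha$ is non-zero, so it does not vanish on $\xi$. By (\ref{theta}) the plane $\fg_\alpha\oplus\fg_{-\alpha}$ is thus a full eigenspace of $\theta$, for a non-zero eigenvalue. By assumption $\theta(W)$ is an isotropic subspace of $W$. Hence $W$ is the sum of its intersections with the eigenspaces of $\theta$, and its intersection $W_\alpha$ with our plane is isotropic. The eigenspaces are mutually orthogonal. So the orthogonal of $W_\alpha$ in the plane lies in $W^\perp$, and therefore in $W_\alpha$. It follows that $W_\alpha$ is one of the two isotropic lines $\fg_{\pm\alpha}$, and that it lies in $W^\perp$.

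Next let $\alpha,\beta\in\Psi$ and $e_\alpha\in\fg_\alpha$. The path
$$
\exp(c\ad e_\alpha)\,\xi=\xi-c\,\alpha(\xi)e_\alpha
$$
stays in $W$. Hence $\exp(c\ad e_\alpha)\fg_\beta\subset W^\perp$ for all $c$, and $[\fg_\alpha,\fg_\beta]\subset W^\perp$. So $\Psi$ is a closed set of roots. Since $W^\perp$ is isotropic, $\Psi\cap-\Psi=\emptyset$. By \cite[VI, 1.7]{Bou} we may choose a system of positive roots containing $\Psi$.

Consider the subalgebra generated by the $\fg_\alpha$ with $\alpha>0$ and $\alpha(h)\neq0$. It lies in $W^\perp$, by (\ref{half}) and because $\Psi$ is closed. It is normalized by the $\fg_\beta$ with $\beta>0$ and $\beta(h)=0$, so it is an ideal of the Borel subalgebra. It contains the simple root spaces with $\alpha(h)\neq 0$. Hence it contains $\fp'^\perp$, where $\fp'$ is the standard parabolic subalgebra whose Levi factor is generated by the simple roots vanishing on $h$. We obtain $W\subset\fp'$ and $\fp\subset\fp'$. So the roots of the Levi factor of $\fp$ vanish on $h$.
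\end{proof}

\section{Higgs fields on a fixed bundle} \label{sec:higgs}

Let $\sE$ be a principal $G$-bundle with adjoint bundle $\bg$, and let $\Sigma$ be a reduced divisor, possibly zero. From now on
$$
W=H^0(X,\bg\otimes K(\Sigma)),
$$
and $W_x\subset\bg_x$ is the space of values of $W$ at $x\notin\Sigma$, in any local trivialization of $K$. Serre duality, applied to $\bg(-\Sigma)\subset\bg(x-\Sigma)$, gives
\begin{equation} \label{dual}
W_x^\perp=\{\mbox{polar coefficients at $x$ of sections in } H^0(X,\bg(x-\Sigma))\}.
\end{equation}
In rank two this duality is also used in \cite{No}.

\begin{lem} \label{lem:value}
If $x\notin\Sigma$ and $h^0(X,\sO(2x))=1$, then $W_x$ is coisotropic. In particular some element of $W$ is regular semisimple at $x$.
\end{lem}

\begin{proof}
By Riemann--Roch there is a holomorphic $1$-form $\omega$ with a simple zero at $x$. For $a\in H^0(X,\bg(x-\Sigma))$ one has $\omega a\in W$, and its value at $x$ is the polar coefficient of $a$, up to a non-zero factor. Now use (\ref{dual}) and lemma \ref{lem:coi}.
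\end{proof}

A reduction of $\sE$ to a parabolic subgroup $P$ defines subbundles $\bn=\bp^\perp\subset\bp\subset\bg$. The quotient $\bl=\bp/\bn$ is the adjoint bundle of the associated Levi bundle. The elements of the centre $\fz$ of $\fl=\fp/\fn$ give global sections of $\bl$. We call the reduction {\it invariant} if $W\subset H^0(X,\bp\otimes K(\Sigma))$.

\begin{lem} \label{lem:min}
There are an invariant reduction and a finite set $S\supset\Sigma$ such that, for $x\notin S$, the space $W_x$ is coisotropic and $\bp_x$ is the smallest parabolic subalgebra containing it. This reduction is contained in every invariant reduction.
\end{lem}

\begin{proof}
By lemma \ref{lem:value}, $W$ spans a coisotropic subspace of the generic fibre of $\bg$. Over the algebraic closure of $\C(X)$, lemma \ref{lem:coi} gives a smallest parabolic subalgebra containing it. Being unique, it is defined over $\C(X)$. It corresponds to a rational section of some $\sE/P$, which extends to $X$. The set of $x$ for which $W_x$ lies in a parabolic subalgebra of smaller dimension is constructible and misses the generic point, so it is finite.
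\end{proof}

\begin{lem} \label{lem:lift}
Consider an invariant reduction and an infinite set $Y\subset X-\Sigma$. Every $b\in H^0(X,\bg/\bn)$ lifts to a rational section $a_0+a_1+\dots+a_m$ of $\bg$ with
$$
a_0\in H^0(X,\bp), \qquad a_k\in H^0(X,\bp(y_k-\Sigma)), \quad y_k\in Y \quad (k\geq 1).
$$
In particular $H^0(X,\bg/\bn)=H^0(X,\bl)$.
\end{lem}

\begin{proof}
Choose a reduced divisor $D=y_1+\dots+y_m$ in $Y$ with $H^1(X,\bn(D))=0$. Then $b$ lifts to a section $\tilde b$ of $\bg+\bn(D)$. Its polar coefficient at $y_k$ lies in $\bn_{y_k}\subset W_{y_k}^\perp$. By (\ref{dual}) it is the polar coefficient of some $a_k\in H^0(X,\bg(y_k-\Sigma))$, and $a_0=\tilde b-\sum_{k\geq1} a_k$ has no pole. Each of $a_0,\dots,a_m$ becomes an element of $W$ after multiplication by a suitable non-zero holomorphic $1$-form. So each of them takes its values in $\bp$.
\end{proof}

We call a reduction {\it generic} if the connecting map $H^0(X,\bl)\to H^1(X,\bn)$ is surjective. For the reduction given by a subbundle $E'\subset E$ this is the notion of the introduction.

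\begin{prop} \label{prop:pres} \
\begin{enumerate}
\item[1)] Let $\Sigma=0$. A reduction is invariant if and only if it is generic. If $\sA\neq\emptyset$, it is preserved by all $\nabla\in\sA$ if and only if it is generic and its Levi bundle has a holomorphic connection.
\item[2)] Let $\Sigma\neq0$. A reduction is invariant if and only if
$$
H^0(X,(\bg/\bp)\otimes K(\Sigma))=0 .
$$
If $\sA\neq\emptyset$, this holds if and only if it is preserved by all $\nabla\in\sA$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\sA\neq\emptyset$, it is an affine space under $W$. So a reduction preserved by all connections is invariant.

1) By Serre duality, invariance means that $H^1(X,\bn)\to H^1(X,\bg)$ is zero, that is, that $H^0(X,\bg/\bn)\to H^1(X,\bn)$ is onto. This holds for a generic reduction, and the converse follows from lemma \ref{lem:lift}. For a generic reduction, the dual of the equality $H^0(X,\bl)=H^0(X,\bg/\bn)$ says that
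$$
H^1(X,\bp\otimes K)\longrightarrow H^1(X,\bl\otimes K)
$$
is bijective. This map sends the Atiyah class of the $P$-bundle to that of the Levi bundle. So some connection preserves the reduction if and only if the Levi bundle has a connection. By invariance all connections then preserve it.

2) The vanishing implies invariance, and it implies that every connection has zero second fundamental form. Conversely take an invariant reduction. Apply lemma \ref{lem:lift} to an element $b\in\fz$ on which the roots of $\fn$ are positive. At a point of $\Sigma$ the sections $a_1,\dots,a_m$ vanish, so there $a_0$ lifts $b$. The eigenvalues of $\ad a_0$ are constant on $X$. Hence they are $\geq0$ on $\bp$ and $<0$ on $\bg/\bp$, and $\bp$ is a direct summand of $\bg$. So $W\to H^0(X,(\bg/\bp)\otimes K(\Sigma))$ is onto. By invariance it is zero.
\end{proof}

The next lemma provides the Higgs fields needed in section \ref{sec:proof}. A linear form $\chi$ on $\fp/[\fp,\fp]\cong\fz$ defines a map $\chi:\bp\to\sO$.

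\begin{lem} \label{lem:psi}
Let $\Sigma=0$, and consider the reduction of lemma \ref{lem:min}.
\begin{enumerate}
\item[1)] For $x\notin S$, the space $W_x$ contains the inverse image of $\fz$ in $\bp_x$.
\item[2)] Let $\chi\neq0$. For infinitely many $x$ there is some $\psi\in W$ such that $\psi(x)=0$ and such that $\chi(\psi)$ has a simple zero at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
As in the proof of \ref{lem:lift}, a section $a$ of $\bg(x)$ takes its values in $\bp$. The function $\chi(a)$ has at most one simple pole, so it is constant. By (\ref{dual}), $W_x^\perp\subset[\bp_x,\bp_x]$, which is equivalent to 1).

Apply lemma \ref{lem:lift} to some $b\in\fz$ with $\chi(b)\neq 0$. One of the constants $\chi(a_k)$ is non-zero. So every infinite set $Y$ contains a point $y$ for which there is an $a\in H^0(X,\bp(y))$ with $\chi(a)=1$. Therefore all but finitely many $y$ have this property. A general holomorphic $1$-form $\omega$ has $2g-2\geq2$ simple zeros, and they avoid any given finite set. Let $x\neq y$ be two of them, and put $\psi=\omega a$.
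\end{proof}

\section{The monodromy of a general connection} \label{sec:mon}

Assume that $\sA\neq\emptyset$, and fix $\nabla_0\in\sA$. Put $U=X-\Sigma$ and $\pi=\pi_1(U)$, and trivialize $\sE$ at the base point. Let $H_\nabla\subset G$ be the Zariski closure of the monodromy group of $\nabla$.

For each conjugacy class of parabolic subgroups $Q$ we fix an irreducible representation $V$ of $G$ whose highest weight line has stabilizer $Q$. Let $\sV$ be the associated vector bundle. The lines in the closed orbit $G/Q\subset{\mathbb P}(V)$ will be called {\it extremal}. An extremal line which is stable under a regular semisimple $\xi$ is a full weight space of $\ft(\xi)$.

\begin{lem} \label{lem:rigid}
For almost all $\nabla\in\sA$, one has $(\fg/\fq)^\pi=0$ for every parabolic subgroup $Q$ containing $H_\nabla$.
\end{lem}

\begin{proof}
Since $\nabla$ has regular singularities, flat subbundles and horizontal maps on $U$ are algebraic \cite{De}. So $Q\supset H_\nabla$ defines a $\nabla$-stable line subbundle $F\subset\sV$ with extremal fibres. A non-zero element of $(\fg/\fq)^\pi$ defines a non-zero horizontal map $f:F\to(\sV/F)(m\Sigma)$ for some $m$. For given $V$, $m$ and $\deg F$, the connections admitting such a pair $(F,f)$ form a constructible subset of $\sA$. It is enough to show that it is not dense.

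Suppose that it is dense. Then it contains the generic point of the line $\nabla_0+\varphi/\hbar$ for almost all $\varphi\in W$. By \ref{lem:value} and \ref{lem:coi} we may assume that, at the generic point of $X$, the field $\varphi$ is regular semisimple and distinct weights of $V$ take distinct values on it. We obtain a pair $(F,f)$ over $\C(X)((\hbar^{1/n}))$ for some $n$. The operator $\hbar\nabla_0+\varphi$ preserves the lattice $\sV\otimes\C(X)[[\hbar^{1/n}]]$. Give $F$ and $\sV/F$ the induced lattices, and multiply $f$ by a power of $\hbar^{1/n}$ so that it is integral with non-zero reduction. At $\hbar=0$ we find a $\varphi$-stable extremal line $F_0$ and a non-zero map $F_0\to\sV/F_0$ commuting with $\varphi$. But the eigenvalue of $\varphi$ on $F_0$ is a simple eigenvalue on $\sV$, a contradiction.
\end{proof}

\begin{lem} \label{lem:lag}
Fix a conjugacy class of algebraic subgroups of $G$. For almost all $\nabla\in\sA$ the following holds. If a group $H$ in this class contains $H_\nabla$, and if $\fk=\fh\cap\fh^\perp$ satisfies $(\fk^*)^\pi=0$, then $\fh$ is coisotropic.
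\end{lem}

\begin{proof}
Let $H_0$ be a group in the class. The pairs consisting of a connection and a fixed point of its monodromy in $G/H_0$ form an analytic subset of $\sA\times G/H_0$. Write it as a countable union of manifolds. By Sard's theorem, almost all $\nabla$ are regular values of all their projections to $\sA$. Take such a $\nabla$, and $H\supset H_\nabla$. After a conjugation depending holomorphically on the connection, the monodromy of all nearby connections lies in $H$. The derivative of the monodromy in the direction $\varphi\in W$ is, up to sign, the de Rham class of $\varphi$. Hence the composite
\begin{equation} \label{zero}
W\longrightarrow H^1(U,\fg)\longrightarrow H^1(U,\fg/\fh)
\end{equation}
is zero. Here $\pi$-modules are regarded as local systems.

Represent a class in $H^1_c(U,\fh^\perp)$ by a closed $C^\infty$ form $\eta$ with compact support. Since $\fh^\perp$ is dual to $\fg/\fh$, we have $\int_X\la\eta\wedge\varphi\ra=0$ for all $\varphi\in W$. By Serre duality $\eta^{0,1}=\bar\partial f$ for a $C^\infty$ section $f$ of $\bg(-\Sigma)$. Subtracting the covariant differential of $f$ from $\eta$, we obtain a closed form of type $(1,0)$. It is holomorphic on $U$. It is holomorphic along $\Sigma$ as well, since there $f$ is holomorphic and vanishes. So the image of $\eta$ in $H^1(U,\fg)$ comes from $W$. By (\ref{zero}) the map $H^1_c(U,\fh^\perp)\to H^1(U,\fg/\fh)$ is zero.

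With $M=\fh^\perp/\fk$ this map factors as
$$
H^1_c(U,\fh^\perp)\longrightarrow H^1_c(U,M)\longrightarrow H^1(U,M)\longrightarrow H^1(U,\fg/\fh).
$$
The cokernel of $M\to\fg/\fh$ is $\fk^*$, and both $H^0(U,\fk^*)$ and its dual $H^2_c(U,\fk)$ vanish. So the first arrow is surjective and the last one is injective, and the middle one must be zero. Its image is $H^1(X,j_*M)$, where $j:U\to X$ is the inclusion. The Euler characteristic of $j_*M$ is at most $(2-2g)\dim M$. As $g\geq2$, we obtain $M=0$.
\end{proof}

\begin{prop} \label{prop:par}
For almost all $\nabla\in\sA$ the group $H_\nabla$ is parabolic.
\end{prop}

\begin{proof}
A complex reductive group has countably many conjugacy classes of reductive subgroups, because the same holds for the closed subgroups of a compact Lie group \cite{Pa}. Moreover $G$ has finitely many classes of algebraic subgroups containing a maximal torus. So we may assume that the conclusion of \ref{lem:rigid} holds for $\nabla$, and that of \ref{lem:lag} for all classes used below.

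Let $Q$ be minimal among the parabolic subgroups containing $H_\nabla$, and let $R$ be its unipotent radical. The image of $H_\nabla$ in $Q/R$ lies in no proper parabolic subgroup, so it is reductive \cite{BT}. For $H=H_\nabla R$ this gives $\fk=\fq^\perp$ and $\fk^*=\fg/\fq$. By the two lemmas $\fh^\perp=\fk=\fq^\perp$, that is $H_\nabla R=Q$.

In particular $H_\nabla$ contains a maximal torus of $G$. For $H=H_\nabla$ the space $\fk$ is then a sum of root spaces, so $(\fk^*)^\pi=(\fk^*)^H=0$. By lemma \ref{lem:lag} one has $\fq^\perp\subset\fh^\perp\subset\fh$. Hence $R\subset H_\nabla$ and $H_\nabla=Q$.
\end{proof}

\section{The proof of theorem \ref{thm:main}} \label{sec:proof}

Let $P$ and $S$ be as in lemma \ref{lem:min}. Fix a Levi subgroup $L\subset P$, so that $\fp=\fl\oplus\fn$ and $\fz\subset\fl$. Fix also a maximal torus in $L$ and a Borel subgroup of $P$ containing it. For a simple root $\alpha$ which is not a root of $L$, let $P_\alpha\supset P$ be the maximal parabolic subgroup whose Levi factor has all the other simple roots. The induced reduction of $\sE$ to $P_\alpha$ is invariant.

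If $H_\nabla$ is conjugate to $Q$, then $\sV$ has exactly one $\nabla$-stable line subbundle $F(\nabla)$, and its fibres are extremal. By proposition \ref{prop:par}, up to a null set $\sA$ is a countable union of sets
$$
\sA(Q,d)=\{\nabla \mid H_\nabla \mbox{ is conjugate to } Q \mbox{ and } \deg F(\nabla)=d\}.
$$
We fix one which is not a null set. It is Zariski dense.

Let $\Quot$ be the projective scheme of subsheaves of $\sV$ of rank $1$ and degree $d$. The pairs $(\nabla,F)$ with $F$ stable under $\nabla$ form a closed subset of $\sA\times\Quot$, with a single point over each point of $\sA(Q,d)$. Hence $\nabla\mapsto F(\nabla)$ defines a rational map from $\sA$ to $\Quot$. The rational map
$$
(\varphi,\hbar)\longmapsto F(\nabla_0+\varphi/\hbar)
$$
on $W\times\C$ is defined outside a subset of codimension two. So there are a Zariski open set $Z\subset W\times\C$ meeting $\hbar=0$, and an invertible subsheaf $\sF$ of the pullback of $\sV$ to $X\times Z$. It has $Z$-flat quotient and is stable under $\hbar\nabla_0+\varphi$. For $(\varphi,0)\in Z$ let $F_\varphi\subset\sV$ be the corresponding subsheaf. Wherever it is a subbundle its fibres are extremal, and $\varphi$ acts on it by a form
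$$
\ell(\varphi)\in H^0(X,K(\Sigma)).
$$
The map $\ell$ is regular on a dense Zariski open subset of $W$. As $\ell(\varphi)$ is an eigenvalue of $\varphi$, its norm is bounded by a constant times that of $\varphi$. Therefore {\it $\ell$ is linear}.

\begin{lem} \label{lem:weight}
There is an element $h\in\fz$ with the following property. If $x\notin S$, if $\varphi(x)$ is regular semisimple and if $F_\varphi$ is a subbundle at $x$, then the weight of $\ft(\varphi(x))$ on $(F_\varphi)_x$, viewed as an element of $\bp_x$, maps to $h$ in $\bl_x$. The centralizer of $h$ in $G$ is conjugate to a Levi subgroup of $Q$.
\end{lem}

\begin{proof}
The value of this weight on $\varphi(x)$ is $\ell(\varphi)(x)$. For fixed $x$ it is thus locally a linear function on $W_x$. By proposition \ref{prop:central} the weight maps to an element of $\fz$. This element is conjugate to the highest weight of $V$, so it has finitely many possible values, and its centralizer is as stated. It is constant, because the pairs $(x,\varphi)$ considered form a Zariski open subset of $X\times W$, which is connected.
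\end{proof}

Let $\xi\in\fp$ be such that $\ad\xi$ is invertible on $\fn$. There is a unique $u(\xi)$ in the unipotent radical of $P$ with $\Ad(u(\xi))^{-1}\xi\in\fl$, and it depends regularly on $\xi$. We put
$$
h(\xi)=\Ad(u(\xi))\,h .
$$
This is the only element of $h+\fn$ commuting with $\xi$. In particular $\xi\mapsto h(\xi)$ is $P$-equivariant, and for regular semisimple $\xi$ it is a continuation in the sense of section \ref{sec:coi}.

For the next two statements assume that $\Sigma=0$. Near a point $x$ choose a coordinate $z$ with $z(x)=0$ and a trivialization of the $P$-bundle. Write
$$
\nabla_0=d+B(z)\,dz,\qquad \varphi=\varphi(z)\,dz ,
$$
with $B(z)\in\fg$ and $\varphi(z)\in\fp$.

\begin{lem} \label{lem:int}
Let $\varphi\in W$ be such that $\ad\varphi(z)$ is invertible on $\fn$ for general $z$. Then
$$
\res_{z=0}\ \la h(\varphi(z)),B(z)\ra\,dz\ \in\ \Z .
$$
\end{lem}

\begin{proof}
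The integral of this form over a fixed small circle is continuous in $\varphi$. So it is enough to show that all its residues in the coordinate disc are integers when $(\varphi,0)\in Z$ and $\varphi$ is generically regular semisimple.

Let $v$ span the weight space of $V$ of weight $h$, and let $v^*$ be the linear form which is $1$ on $v$ and $0$ on the other weight spaces. Then $v^*(\zeta v)=\la h,\zeta\ra$ for $\zeta\in\fg$. Since the weight $h$ is extremal and central in $\fl$, one has $v^*\circ\zeta=\la h,\zeta\ra v^*$ for $\zeta\in\fl$.

Let $\sigma(z,\hbar)$ be a generator of $\sF$ near a given point of the disc, for our fixed $\varphi$ and small $\hbar$. Then
$$
(\hbar\nabla_0+\varphi)\,\sigma=(\ell(\varphi)+\hbar\, m\,dz)\,\sigma
$$
with $m(z,\hbar)$ holomorphic. Put $u=u(\varphi(z))$, which is meromorphic in $z$. By lemma \ref{lem:weight}, $u^{-1}\sigma(z,0)=c(z)v$ for a meromorphic function $c\neq0$. Apply $v^*\circ u^{-1}$ to the equation. The terms with $\varphi$ and $\ell(\varphi)$ cancel. Dividing by $\hbar$ and putting $\hbar=0$, we find
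$$
\frac{c'}{c}+\la h,\ \Ad(u)^{-1}B+u^{-1}u'\ra=m(z,0).
$$
As $u^{-1}u'\in\fn$ is orthogonal to $h$, this says $\la h(\varphi(z)),B(z)\ra=m(z,0)-c'/c$.
\end{proof}

\begin{prop} \label{prop:fixed}
Let $\Sigma=0$, and let $\alpha$ be a simple root with $\alpha(h)\neq0$. Then $\nabla_0$ preserves the reduction to $P_\alpha$.
\end{prop}

\begin{proof}
Let $\chi$ be the linear form on $\fp/[\fp,\fp]$ which agrees with $\alpha$ on $\fz$. Take $x\notin S$ and $\psi$ as in \ref{lem:psi}, 2), so that
$$
\psi(z)=z\psi_1+\cdots,\qquad \chi(\psi_1)\neq0 .
$$
There are infinitely many such $x$, so it is enough to prove that $B(0)\in\fp_\alpha$. Suppose that this fails. Recall from \ref{lem:psi}, 1) that $\fz+\fn\subset W_x\subset\fp$.

We first choose a root. For regular semisimple $\xi\in W_x$ identify $\ft(\xi)$ with its image in $\fp/\fn$, which contains $\fz$. Among the roots $\gamma$ of $\ft(\xi)$ which agree with $\alpha$ on $\fz$, let $\Gamma(\xi)$ be the set of those with $\la\fg_\gamma,B(0)\ra\neq0$. They are roots of $\fn$. On a dense Zariski open subset of $W_x$ the set $\Gamma(\xi)$ is locally constant and of maximal size.

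It is not empty there. Indeed, the conjugates of $\xi$ under the unipotent radical of $P$ lie in $\xi+\fn\subset W_x$. Their root spaces with $\gamma|_\fz=\alpha|_\fz$ span a $P$-stable subspace containing $\fg_\alpha$, hence containing $\fp_\alpha^\perp$. By assumption $B(0)$ is not orthogonal to it.

On this open subset the function $\sum_{\gamma\in\Gamma(\xi)}\gamma(\xi)$ is single valued, holomorphic and bounded by a constant times the norm of $\xi$. So it is linear. By proposition \ref{prop:central} the weight $\sum_{\gamma\in\Gamma(\xi)}\gamma$ is the restriction of a linear form on $\fp/[\fp,\fp]$. Comparing on $\fz$, this form is $|\Gamma(\xi)|\cdot\chi$. Fix $\xi$ in the open subset, with the property of \ref{lem:coi}, 1). Write $\ft=\ft(\xi)$, and denote by $\zeta_\ft$ the $\ft$-component of $\zeta\in\fg$. Since $\chi(\psi_1)\neq0$, there are $\gamma\in\Gamma(\xi)$ and $e_\gamma\in\fg_\gamma$ with
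\begin{equation} \label{choice}
b:=\gamma((\psi_1)_\ft)\neq0,\qquad \la e_\gamma,B(0)\ra\neq0 .
\end{equation}

We now produce a pole of $h(\varphi(z))$ along this root. Note that $\gamma(h(\xi))=\alpha(h)$. The element
$$
s=\xi-\frac{\gamma(\xi)}{\alpha(h)}\,h(\xi)\ \in\ \ft\cap W_x
$$
satisfies $\gamma(s)=0$. For a root $\delta\neq\pm\gamma$, the number $\alpha(h)\delta(s)$ is the value on $\xi$ of the non-zero rational weight $\alpha(h)\delta-\delta(h(\xi))\gamma$. So $\delta(s)\neq0$. Choose $\varphi\in W$ with $\varphi(0)=s+e_\gamma$, and put $\varphi_t=\varphi+t\psi$ for $t\in\C$.

The map $\ad(s+e_\gamma)$ is invertible on $\fp/(\ft+\fg_\gamma)$. Hence the conjugation map $P\times(\ft+\fg_\gamma)\to\fp$ is submersive at $(1,s+e_\gamma)$, and for each $t$ we can write
$$
\varphi_t(z)=\Ad(p(z))\,\big(s(z)+c(z)e_\gamma\big)
$$
with $p(z)\in P$, $s(z)\in\ft$ and $c(z)\in\C$ holomorphic, $p(0)=1$, $s(0)=s$ and $c(0)=1$. The elements of $[\fp,s+e_\gamma]$ have no $\ft$-component, so $s'(0)=\varphi_t'(0)_\ft$. Therefore
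$$
\gamma(s(z))=(a+tb)z+\cdots
$$
with $a$ independent of $t$. If $a+tb\neq0$, then lemma \ref{lem:int} applies to $\varphi_t$, and
$$
h(\varphi_t(z))=\Ad(p(z))\Big(h(\xi)+\frac{\alpha(h)\,c(z)}{\gamma(s(z))}\,e_\gamma\Big),
$$
because the right hand side lies in $h+\fn$ and commutes with $\varphi_t(z)$. We conclude that
$$
\frac{\alpha(h)\,\la e_\gamma,B(0)\ra}{a+tb}\in\Z
$$
for all $t$ with $a+tb\neq0$. This contradicts (\ref{choice}).
\end{proof}

\begin{proof}[End of the proof of theorem \ref{thm:main}]
Let $P'\supset P$ be the intersection of the $P_\alpha$ with $\alpha(h)\neq0$, or $P'=G$ if there is no such $\alpha$. The reduction to $P'$ is invariant. It is preserved by all $\nabla\in\sA$, by proposition \ref{prop:fixed} if $\Sigma=0$, and by \ref{prop:pres}, 2) if $\Sigma\neq0$. Trivializing $\sE$ at the base point through the $P$-bundle, we have $H_\nabla\subset P'$ for all $\nabla$.

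The Levi factor of $P'$ centralizes $h$, so $\dim P'\leq\dim Q$ by lemma \ref{lem:weight}. Hence $H_\nabla=P'$ for $\nabla\in\sA(Q,d)$. It follows that the reduction to $P'$ is contained in every reduction preserved by all connections. So it is the smallest one, and it does not depend on $(Q,d)$. The sets $\sA(Q,d)$ which are not null sets cover almost all of $\sA$, and the theorem follows.
\end{proof}

\section{Irreducible connections on vector bundles}

We now take $G=GL(N,\C)$, so that parabolic reductions are flags of subbundles of $E$.

\begin{proof}[Proof of theorems \ref{thm:hol} and \ref{thm:log}]
For $\Sigma\neq0$ the space $\sA$ is never empty. Indeed, the obstruction is the Atiyah class, viewed as a linear form on $\Hom(E,E(-\Sigma))$. This space consists of nilpotent endomorphisms, and the Atiyah class vanishes on those \cite{At}.

By proposition \ref{prop:pres}, condition 3) now says in both theorems that $\sA\neq\emptyset$ and that no subbundle $0\neq E'\neq E$ is preserved by all $\nabla\in\sA$. For $\Sigma\neq0$ we use here that an invariant $E'$ is a direct summand: the endomorphism $a_0$ in the proof of \ref{prop:pres}, 2) has disjoint spectra on $E'$ and $E/E'$. So 1) implies 3), and 3) implies 2) by theorem \ref{thm:main}. Clearly 2) implies 1).
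\end{proof}

\begin{proof}[Proof of corollary \ref{cor:num}]
1) Let $E$ be a generic extension of $E''$ by $E'$, both flat and non-zero. Let $E'\to F'$ be the last quotient and $F''\subset E''$ the first step of the respective Harder--Narasimhan filtrations, of ranks $r$ and $s$. Then $\deg F'\leq0\leq\deg F''$. The map $\Ext^1(E'',E')\to\Ext^1(F'',F')$ is onto, and endomorphisms respect the filtrations. So the induced extension of $F''$ by $F'$ is generic.

A semistable bundle of rank $r$ has at most $r^2$ independent endomorphisms, and the pair of identities acts trivially on the extension class. Together with Riemann--Roch this gives
$$
rs(g-1)\leq\dim\Ext^1(F'',F')\leq r^2+s^2-1 .
$$
Hence $(g+1)(r+s-1)\leq(g+1)rs\leq(r+s)^2-1$, and $g\leq r+s\leq N$. So for $N<g$ every flat bundle satisfies \ref{thm:hol}, 3). For $N\geq g$ see example \ref{ex:one}.

2) If $E=E'\oplus E''$ is semistable, the summands have the same slope, and $\Hom(E',E''\otimes K(\Sigma))\neq0$ by Riemann--Roch. So \ref{thm:log}, 3) holds in both cases.
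\end{proof}

\begin{proof}[Proof of theorem \ref{thm:higgs}]
Take $\Sigma=0$. If $E$ is a generic extension of non-zero bundles, then by \ref{prop:pres}, 1) all Higgs fields preserve $E'$, and their characteristic polynomials are reducible over $\C(X)$.

Conversely assume that all characteristic polynomials are reducible. Since $g\geq3$, a general holomorphic $1$-form $\omega$ has three simple zeros $x,y,y'$ outside $S$. Consider the pairs $(\varphi,f)$, where $f$ is a non-trivial monic factor of the characteristic polynomial of $\varphi$. They form a variety which is finite and surjective over $W$. So there is a connected open set $O\subset W$ with a holomorphic family of such factors $f_\varphi$. By lemma \ref{lem:value} we may assume that all $\varphi\in O$ have distinct eigenvalues at $x$, $y$ and $y'$. Let $\ell(\varphi)\in H^0(X,K)$ be the sum of the roots of $f_\varphi$. After shrinking $O$ we have $\ell(\varphi)(x)=\la h(\xi),\xi\ra$, where $\xi=\varphi(x)$ and where $h(\xi)$ is a spectral projector of $\xi$ different from $0$ and $1$.

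Let $W(-y)\subset W$ be the space of Higgs fields vanishing at $y$, and let $\varphi\in O$. For $\psi\in W(-y)$ the characteristic polynomial of $\varphi+\psi$ has at most one monic factor which agrees with $f_\varphi$ at $y$. The existence of this factor is a Zariski closed condition on $\psi$ which holds near $0$, so it holds for all $\psi$. Thus $\psi\mapsto\ell(\varphi+\psi)$ extends holomorphically to $W(-y)$, with linear growth, and it is an affine map. The value at $x$ of its linear part $\lim_{t\to\infty}\ell(\varphi+t\psi)/t$ is a sum of some of the eigenvalues of $\psi(x)$. Being continuous in $\varphi$, it is independent of $\varphi$. On the other hand it equals $\la h(\xi),\psi(x)\ra$.

The same holds for $y'$. So the differences $h(\xi)-h(\xi')$ lie in $W_1^\perp$, where $W_1\subset W_x$ is the image of $W(-y)+W(-y')$. Let $\rho,\rho'\in W_1^\perp$. As in (\ref{dual}), they are the polar coefficients at $x$ of sections $a$ of $\bg(x+y)$ and $a'$ of $\bg(x+y')$. The form $\la a,a'\ra\,\omega$ has at most a simple pole at $x$ and no other pole, so $\la \rho,\rho'\ra=0$ by the residue theorem. Hence $W_1^\perp$ is isotropic, and it is contained in $W_1\subset W_x$.

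By proposition \ref{prop:central}, $h(\xi)$ is central in a Levi factor of $\bp_x$. So $P\neq G$, and $E$ is a generic extension of non-zero bundles by \ref{prop:pres}, 1).
\end{proof}

We end with two examples. The first gives the exceptions in corollary \ref{cor:num}. The second shows that the criteria for connections and for Higgs fields differ.

\begin{ex} \label{ex:one}
Let $M\not\cong M'$ be line bundles of degree $0$, so that $\Ext^1(M',M)$ has dimension $g-1$. For $N\geq g$ consider an extension
$$
0\longrightarrow M^{\oplus (N-1)}\longrightarrow E\longrightarrow M'\longrightarrow0
$$
whose $N-1$ components span $\Ext^1(M',M)$. It is generic. So $E$ is semistable of degree $0$, and every holomorphic connection on it preserves $M^{\oplus(N-1)}$. With one pole, almost all connections on $E$ have Zariski dense monodromy. For $N=g=2$ and $M'=M^{-1}$ these are the bundles of \cite{HL}.
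\end{ex}

\begin{ex} \label{ex:two}
Let $\vartheta$ be a line bundle with $\vartheta^2=K$, and let
$$
0\longrightarrow\vartheta\longrightarrow E\longrightarrow\vartheta^{-1}\longrightarrow0
$$
be the non-split extension. The bundle $E$ is indecomposable of degree $0$, hence flat. The extension is generic, as $H^1(X,K)=\C$. So every Higgs field preserves $\vartheta$, and no spectral curve is integral. By lemma \ref{lem:min} there is no other invariant line subbundle, and $\vartheta$ is not flat. Hence almost all holomorphic connections on $E$ have Zariski dense monodromy in $GL(2,\C)$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Bo} Anosov, D. V.; Bolibruch, A. A.: The Riemann--Hilbert Problem, Aspects of Mathematics {\bf 22} (1994), Vieweg.
\bibitem{At} Atiyah, M. F.: Complex analytic connections in fibre bundles, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.
\bibitem{BNR} Beauville, A.; Narasimhan, M. S.; Ramanan, S.: Spectral curves and the generalised theta divisor, J. reine angew. Math. {\bf 398} (1989), 169--179.
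\bibitem{BT} Borel, A.; Tits, J.: \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, Invent. Math. {\bf 12} (1971), 95--104.
\bibitem{Bou} Bourbaki, N.: Groupes et alg\`ebres de Lie, Chapitres IV--VI, Hermann 1968.
\bibitem{De} Deligne, P.: \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. {\bf 163} (1970), Springer.
\bibitem{DKK} Draisma, J.; Kraft, H.; Kuttler, J.: Nilpotent subspaces of maximal dimension in semi-simple Lie algebras, Compos. Math. {\bf 142} (2006), 464--476.
\bibitem{EH} Esnault, H.; Hertling, C.: Semistable bundles on curves and reducible representations of the fundamental group, arXiv:math/0101194.
\bibitem{EV} Esnault, H.; Viehweg, E.: Semistable bundles on curves and irreducible representations of the fundamental group, arXiv:math/9808001.
\bibitem{HL} Heu, V.; Loray, F.: Flat rank 2 vector bundles on genus 2 curves, arXiv:1401.2449.
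\bibitem{Hi} Hitchin, N. J.: The self-duality equations on a Riemann surface, Proc. London Math. Soc. {\bf 55} (1987), 59--126.
\bibitem{Ko} Kostov, V. P.: Fuchsian linear systems on $\C P^1$ and the Riemann--Hilbert problem, C. R. Acad. Sci. Paris {\bf 315} (1992), 143--148.
\bibitem{LL} Landesman, A.; Litt, D.: Geometric local systems on very general curves and isomonodromy, J. Amer. Math. Soc. {\bf 37} (2024), 683--729.
\bibitem{NS} Narasimhan, M. S.; Seshadri, C. S.: Stable and unitary vector bundles on a compact Riemann surface, Ann. of Math. {\bf 82} (1965), 540--567.
\bibitem{No} Nollau, C.: The restricted Hitchin map of wobbly vector bundles, arXiv:2607.21457.
\bibitem{Pa} Palais, R. S.: The classification of $G$-spaces, Mem. Amer. Math. Soc. {\bf 36} (1960).
\bibitem{We} Weil, A.: G\'en\'eralisation des fonctions ab\'eliennes, J. Math. Pures Appl. {\bf 17} (1938), 47--87.
\end{thebibliography}

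\end{document}
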